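# A Short Proof of the Interconversion Formula for Scalar Volterra Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work gives a short proof of the theorem of Darrow and Stepaniants that inverts, in closed form, scalar Volterra equations with completely monotone or positive definite kernels. Beyond basic measure theory, we use only the theorems of Herglotz and Fatou. One expansion along the imaginary axis gives the existence of the inverse and its coefficients, one inequality on intervals locates its singular spectrum, and one difference quotient gives its atoms. The argument needs no smoothness of the spectral density, and it also determines exactly when the interconversion map is defined.

## 1. Introduction

We consider two families of convolution equations, each specified by a non-negative measure $\lambda$ on $\mathbb R$ and constants $c_0\in\mathbb R$ and $c_1\ge0$. The *generalized completely monotone* equations, for which $\operatorname{supp}\lambda$ is bounded below, are

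$$g(t)=c_1\dot u(t)-c_0u(t)-\int_0^tK(t-\tau)u(\tau)\,d\tau,\qquad K(t)=\int e^{-st}\,d\lambda(s).\tag{gCM}$$

The *generalized positive definite* equations are

$$g(t)=c_1\dot u(t)-ic_0u(t)+\int_0^tK(t-\tau)u(\tau)\,d\tau,\qquad K(t)=\int e^{-ist}\,d\lambda(s).\tag{gPD}$$

To *interconvert* such an equation is to express $u$ in terms of $g$ by an equation of the same family, up to a constant factor. The new equation has data $(\mu,\zeta_0,\zeta_1)=\mathcal B_{\mathbb R}[\lambda,c_0,c_1]$. The main theorem of Darrow & Stepaniants [2, Thm. 4.10, "Closed form of $\mathcal B_{\mathbb R}$"] shows that these data exist for a large class of $\lambda$ and computes them explicitly.

In the present work, we prove that theorem in three short steps, under weaker hypotheses. Section 2 describes the existing arguments and what we borrow from them, and Section 3 collects the classical facts we need. We state our results in Section 4 and prove them in Section 5.

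**Note on scope.** Like the original, our theorem is a statement about measures. Its translation into solutions of (gCM) and (gPD) is a Laplace transform calculation [2, Props. 4.6 and 4.7], which we do not repeat. Our proofs use no result of [2] or of perturbation theory.

## 2. Prior Work

### 2.1. Materials Science and Volterra Equations

Interconversion formulas go back to Gross [6], who used them to relate creep and relaxation in viscoelastic materials. Loy & Anderssen [9] proved them for completely monotone equations of the second kind ($c_1=0$, $c_0\ne0$), using rank-one perturbation theory.

Darrow & Stepaniants [2] added first-kind equations ($c_0=c_1=0$) and integro-differential equations ($c_1>0$). They first study nonlinear maps of Cauchy transforms on the circle, and then transfer the results to the line. They find $\zeta_0$ and $\zeta_1$ from the asymptotics of the Hilbert transform along the real axis, which is where smoothness enters. They compute the atoms by a contour integral, and treat the converse by decomposing the odd part of $\lambda$. We keep their idea of bounding the reciprocal transform locally, away from a zero set [2, Lemmas 7.5 and 7.6].

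### 2.2. Operator Theory

The shortest earlier route that we know to the formula for $\mu$ is the theory of Aronszajn [1] and Donoghue [3], extended to infinite coupling by Gesztesy & Simon [4]. In the form given by Gesztesy & Tsekanovskii [5, Thm. 3.2], it covers the reciprocal of any Herglotz function and already contains the weights of the atoms. Besides the theorems of Herglotz and Fatou, that proof invokes boundary uniqueness and the support theorem of de la Vallée Poussin for singular measures [5, Thms. 2.2(ii) and 3.1]. To obtain the theorem of [2], one must also supply an analysis at infinity.

Our Step 3 is the classical Aronszajn–Donoghue calculation, written out in full. Our Step 2 dispenses with the support theorem and boundary uniqueness, using only the standard lower bound (3.2) for a Poisson integral. Applied twice, this bound gives $\lambda(I)\mu(I)\le\pi^2|I|^2$ for every interval $I$. Liaw & Treil [8] have used two-weight estimates of this kind to exclude singular spectrum.

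Step 1 uses a classical integrability test [7], [5, Thm. 2.3(i)]. Its application to the second-kind case appears in [8, Sec. 2], where it is credited to Kurasov. For measures with two moments, the expansion of a reciprocal Cauchy transform is familiar from the moment problem and from free probability [10]. We keep the remainder of that expansion as a Cauchy transform, so that one moment suffices.

## 3. Preliminaries

All measures below are non-negative Borel measures on $\mathbb R$. We write $\|\rho\|$ for the mass of $\rho$ and $\rho_c$ for the density of its absolutely continuous part. We say that $\rho\in\mathcal M^{(n)}$ if $\int(1+s^2)^{-n/2}\,d\rho<\infty$, allowing $\rho=0$. The open upper half-plane is $\mathbb H$.

**Definition 3.1** (Integral transforms). For $\rho\in\mathcal M^{(1)}$ and $z\in\mathbb H$, set

$$C_\rho(z)\doteq\int\frac{d\rho(s)}{s-z}.$$

In the normalization of [2], the *Cauchy transform* is $Q_{\mathbb R}[\rho]\doteq-i\pi^{-1}C_\rho$. The *Hilbert transform* is $H_{\mathbb R}[\rho](x)\doteq\lim_{y\downarrow0}\operatorname{Im}Q_{\mathbb R}[\rho](x+iy)$, wherever this limit exists.

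We quote two classical results; see, for instance, [5, Thm. 2.2].

**Proposition 3.2.** *Let $\Phi:\mathbb H\to\mathbb H$ be holomorphic.*

*(a) (Herglotz) There are unique $a\in\mathbb R$, $b\ge0$, and $\rho\in\mathcal M^{(2)}$ such that*

$$\Phi(z)=a+bz+\int\Big(\frac1{s-z}-\frac s{1+s^2}\Big)\,d\rho(s).$$

*(b) (Fatou) For almost every $x\in\mathbb R$, the limit $\Phi(x+i0)\doteq\lim_{y\downarrow0}\Phi(x+iy)$ exists, is finite, and has imaginary part $\pi\rho_c(x)$.*

Taking imaginary parts in (a) gives

$$\frac{\operatorname{Im}\Phi(x+iy)}{y}=b+\int\frac{d\rho(s)}{(s-x)^2+y^2}.\tag{3.1}$$

For an interval $I=[x-y,x+y]$, write $z_I\doteq x+iy$. The integrand in (3.1) is at least $1/(2y^2)$ on $I$, so

$$\frac{\rho(I)}{|I|}\le|\Phi(z_I)|.\tag{3.2}$$

Next, for $\rho\in\mathcal M^{(2)}$, set $A_\rho(y)\doteq\int(s^2+y^2)^{-1}\,d\rho(s)$, which tends to zero as $y\to\infty$. We have

$$\lim_{y\to\infty}y^2A_\rho(y)=\|\rho\|,\qquad\qquad\int_1^\infty A_\rho(y)\,dy<\infty\iff\rho\in\mathcal M^{(1)}.\tag{3.3}$$

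The first statement is monotone convergence. The second is Tonelli's theorem, since $\int_1^\infty(s^2+y^2)^{-1}dy=|s|^{-1}\arctan|s|$ is comparable to $(1+s^2)^{-1/2}$.

Finally, if $\rho\in\mathcal M^{(1)}$ and $\alpha\in\mathbb R$, then $\operatorname{Im}C_\rho(iy)=yA_\rho(y)$, and

$$\lim_{y\to\infty}C_\rho(iy)=0,\qquad\qquad\lim_{y\downarrow0}\,(-iy)\,C_\rho(\alpha+iy)=\rho(\{\alpha\}).\tag{3.4}$$

Both limits follow by dominated convergence, with respective bounds $(1+s^2)^{-1/2}$ and $\min(1,|s-\alpha|^{-1})$.

## 4. Main Results

Fix a nonzero $\lambda\in\mathcal M^{(1)}$, along with $c_0\in\mathbb R$ and $c_1\ge0$. The following definitions are those of [2].

**Definition 4.1** (Interconversion and zero sets). We say that $\mathcal B_{\mathbb R}[\lambda,c_0,c_1]=(\mu,\zeta_0,\zeta_1)$ is *well-defined* if there are $\mu\in\mathcal M^{(1)}$, $\zeta_0\in\mathbb R$, and $\zeta_1\ge0$ such that

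$$\Big(Q_{\mathbb R}[\lambda](z)-\frac i\pi(c_0+c_1z)\Big)\Big(Q_{\mathbb R}[\mu](z)-\frac i\pi(\zeta_0+\zeta_1z)\Big)=1,\qquad z\in\mathbb H.\tag{4.1}$$

Such a triple is unique, by Proposition 3.2(a). We write $h(s)\doteq H_{\mathbb R}[\lambda](s)-\pi^{-1}(c_0+c_1s)$ and

$$N_0(\lambda)\doteq\bigcap_{\varepsilon>0}\operatorname{clos}\Big\{s\;\Big|\;\limsup_{\delta\downarrow0}\frac{\lambda([s-\delta,s+\delta])}{2\delta}<\varepsilon\Big\},$$

$$Z\doteq N_0(\lambda)\cap\{h=0\},\qquad Z'\doteq\big(N_0(\lambda)\cap\operatorname{supp}\lambda\big)\cup\{s\notin\operatorname{supp}\lambda\mid h(s)=0\}.$$

Note that $Z\subset Z'$.

**Theorem 4.2** (Closed form of $\mathcal B_{\mathbb R}$). *Suppose that $\int(1+|s|)\,d\lambda(s)<\infty$.*

*(i) The triple $\mathcal B_{\mathbb R}[\lambda,c_0,c_1]=(\mu,\zeta_0,\zeta_1)$ is well-defined, and*

$$(\zeta_0,\zeta_1)=\begin{cases}(0,\;0),&c_1>0,\\[2pt](-\pi^2/c_0,\;0),&c_1=0,\ c_0\ne0,\\[2pt]\Big(-\dfrac{\pi^2}{\|\lambda\|^2}\displaystyle\int s\,d\lambda(s),\;\dfrac{\pi^2}{\|\lambda\|}\Big),&c_0=c_1=0.\end{cases}\tag{4.2}$$

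*In the first two cases, $\mu$ is finite. In the third, it is finite if and only if $\int s^2\,d\lambda<\infty$.*

*(ii) If $Z'$ is countable, then*

$$\mu=\mu_c(s)\,ds+\sum_{\alpha\in Z}\beta(\alpha)\,\delta_\alpha,$$

*where*

$$\mu_c(s)=\frac{\lambda_c(s)}{\lambda_c(s)^2+h(s)^2},\qquad\beta(\alpha)=\pi^2\Big(c_1+\int\frac{d\lambda(s)}{(s-\alpha)^2}\Big)^{-1}.\tag{4.3}$$

*As in [2], we take $\beta(\alpha)=0$ when the integral diverges.*

*Remark 4.3.* This contains [2, Thm. 4.10]. There, $Z'$ is assumed discrete, so it is countable. Also, $\lambda$ is the sum of a finite, compactly supported measure and a density $f\ge0$ with $(1+s^2)^{1/2}f\in L^1$ and $\mathcal F[s^2f]\in L^1$, so our moment hypothesis holds. Since $\mathcal F$ is taken there to be the Fourier transform on $L^1$, we have $s^2f\in L^1$. Thus $\mu$ is finite, which gives the one remaining assertion of that theorem, $\mu_c\in L^1$.

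One might instead read $\mathcal F$ distributionally. Theorem 4.2 then gives every assertion except $\mu_c\in L^1$ for $c_0=c_1=0$, which is false on that reading. Indeed, take $\lambda=f\,ds$ with $f=(1+s^2)^{-3/2}$. Both $s^2f$ and its derivative lie in $L^2$, so $\mathcal F[s^2f]\in L^1$. But $Z'=\emptyset$ and $\int s^2f\,ds=\infty$, so $\mu=\mu_c\,ds$ has infinite mass.

Allowing countable $Z'$ lets us treat sums of exponentials whose rates accumulate.

**Example 4.4.** Consider (gCM) with $c_1=0$, $c_0=-2$, and

$$K(t)=\sum_{n\ge1}2^{-n}e^{-t/n},\qquad\lambda=\sum_{n\ge1}2^{-n}\delta_{1/n}.$$

The function $-\pi h(x)=-2+\sum_n2^{-n}(n^{-1}-x)^{-1}$ is negative outside $[0,1]$. It increases from $-\infty$ to $\infty$ on each gap $(\frac1{n+1},\frac1n)$, so it has one zero $\alpha_n$ there. The set $Z'$ consists of $0$, the points $1/n$, and the points $\alpha_n$; it is countable but not discrete. Since $\sum n2^{-n}=2$ and $\sum n^22^{-n}=6$, we have $h(0)=0$ and $\beta(0)=\pi^2/6$. Thus

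$$\zeta_0=\frac{\pi^2}2,\qquad\zeta_1=0,\qquad\mu=\frac{\pi^2}6\,\delta_0+\sum_{n\ge1}\beta(\alpha_n)\,\delta_{\alpha_n}.$$

Darrow & Stepaniants give several sufficient conditions for $\mathcal B_{\mathbb R}$ to be well-defined [2, Thms. 4.10 and 4.18]. Our method yields the exact condition, which is not needed for the proof of Theorem 4.2.

**Proposition 4.5** (Domain of $\mathcal B_{\mathbb R}$). *For nonzero $\lambda\in\mathcal M^{(1)}$, the triple $\mathcal B_{\mathbb R}[\lambda,c_0,c_1]$ is well-defined if and only if $(c_0,c_1)\ne(0,0)$ or $\int(1+|s|)\,d\lambda<\infty$.*

## 5. Reciprocals of Cauchy Transforms on the Real Line

Throughout this section, we write

$$F(z)\doteq c_0+c_1z+C_\lambda(z),\qquad G(z)\doteq-\frac{\pi^2}{F(z)}.$$

Since $\lambda\ne0$, both functions map $\mathbb H$ to $\mathbb H$. In the representation of Proposition 3.2(a), $F$ has linear coefficient $c_1$ and measure $\lambda$. We *define* $b$ and $\mu$ to be the linear coefficient and measure of $G$. The identity (4.1) that we seek is then

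$$G(z)=\zeta_0+\zeta_1z+C_\mu(z).\tag{5.1}$$

*Proof of Theorem 4.2.*

**Step 1: Existence and coefficients.** Define $\zeta_0$ and $\zeta_1$ by (4.2), and write $m=\|\lambda\|$. Let $d\nu=\pi^2m^{-2}s^2\,d\lambda$ if $c_0=c_1=0$, and let $\nu=0$ otherwise. Our hypothesis gives $\nu\in\mathcal M^{(1)}$. We claim that

$$G(iy)=\zeta_0+i\zeta_1y+C_\nu(iy)+O(1/y),\qquad y\to\infty.\tag{5.2}$$

If $(c_0,c_1)\ne(0,0)$, this is immediate from $F(iy)=c_0+ic_1y+O(1/y)$. If $c_0=c_1=0$, we integrate the identity

$$\frac{-z}{s-z}=1+\frac1z\Big(s-\frac{s^2}{s-z}\Big)$$

against $\lambda$, and find

$$-zF(z)=m+\frac{w(z)}z,\qquad w(z)\doteq\int s\,d\lambda-\frac{m^2}{\pi^2}C_\nu(z).$$

Along $z=iy$, $y\to\infty$, the function $w$ is bounded by (3.4). Therefore

$$G(z)=\frac{\pi^2z}{m+w(z)/z}=\frac{\pi^2}mz-\frac{\pi^2}{m^2}w(z)+O(1/y),$$

which is (5.2).

Now take imaginary parts in (5.2) and divide by $y$. By (3.1),

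$$b+A_\mu(y)=\zeta_1+A_\nu(y)+O(y^{-2}).$$

Letting $y\to\infty$ gives $b=\zeta_1$, so $A_\mu=A_\nu+O(y^{-2})$. By (3.3), $\mu$ lies in $\mathcal M^{(1)}$, and it is finite exactly when $\nu$ is. We may therefore split the Herglotz integral to write $G(z)=a'+\zeta_1z+C_\mu(z)$ with $a'\in\mathbb R$. Comparing with (5.2) and using (3.4) gives $a'=\zeta_0$. This proves (5.1), and hence (i).

**Step 2: The continuous part.** Apply Fatou's theorem to $F$ and $G$. For almost every $x$, both boundary values are finite, their product is $-\pi^2$, and $F(x+i0)=\pi(-h(x)+i\lambda_c(x))$. In particular, $F(x+i0)\ne0$, and

$$\mu_c(x)=\frac1\pi\operatorname{Im}\frac{-\pi^2}{F(x+i0)}=\frac{\lambda_c(x)}{\lambda_c(x)^2+h(x)^2}.$$

Next, fix $\alpha\notin Z'$. We claim that there are an open interval $U\ni\alpha$ and an $\varepsilon>0$ such that $|F(z_I)|\ge\varepsilon$ for all compact intervals $I\subset U$.

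- If $\alpha\notin\operatorname{supp}\lambda$, this holds because $F$ extends continuously to $\alpha$, with value $-\pi h(\alpha)\ne0$.
- If $\alpha\in\operatorname{supp}\lambda$, then $\alpha\notin N_0(\lambda)$. The upper limit in Definition 4.1 is thus at least some $\varepsilon>0$ throughout an open interval $U\ni\alpha$. By Lebesgue's differentiation theorem, $\lambda_c\ge\varepsilon$ almost everywhere on $U$, and (3.2) gives $|F(z_I)|\ge\lambda(I)/|I|\ge\varepsilon$.

Applying (3.2) to $G$, we obtain

$$\frac{\mu(I)}{|I|}\le|G(z_I)|=\frac{\pi^2}{|F(z_I)|}\le\frac{\pi^2}\varepsilon,\qquad I\subset U,$$

so $\mu$ is absolutely continuous on $U$. Countably many such $U$ cover $\mathbb R\setminus Z'$, so the singular part of $\mu$ is carried by $Z'$. When $Z'$ is countable, it is therefore a sum of atoms.

**Step 3: The atoms.** Fix any $\alpha\in\mathbb R$, and set $D\doteq c_1+\int(s-\alpha)^{-2}\,d\lambda(s)\in(0,\infty]$. By (5.1) and (3.4),

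$$\mu(\{\alpha\})=\lim_{y\downarrow0}\,(-iy)\,G(\alpha+iy)=\lim_{y\downarrow0}\frac{\pi^2\,iy}{F(\alpha+iy)}.\tag{5.3}$$

If $D=\infty$, then $\operatorname{Im}F(\alpha+iy)/y\to\infty$ by (3.1) and monotone convergence. Hence $\mu(\{\alpha\})=0=\beta(\alpha)$.

If $D<\infty$, then $\lambda([\alpha-\delta,\alpha+\delta])\le D\delta^2$, so $\alpha\in N_0(\lambda)$. Moreover, $(s-\alpha)^{-1}\in L^2(\lambda)\subset L^1(\lambda)$, so the formula for $F$ defines a real number $F(\alpha)$. Dominated convergence, with bound $(s-\alpha)^{-2}$, gives

$$\frac{F(\alpha+iy)-F(\alpha)}{iy}=c_1+\int\frac{d\lambda(s)}{(s-\alpha)(s-\alpha-iy)}\longrightarrow D.$$

In particular, $h(\alpha)=-F(\alpha)/\pi$, so $\alpha\in Z$ if and only if $F(\alpha)=0$. The limit (5.3) equals $\pi^2/D$ if $F(\alpha)=0$, and it vanishes otherwise.

In both cases, $\mu(\{\alpha\})$ equals $\beta(\alpha)$ for $\alpha\in Z$ and zero for $\alpha\notin Z$. Together with Step 2, this proves (ii). $\square$

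The description of the domain follows by running Step 1 in both directions.

*Proof of Proposition 4.5.* The triple is well-defined exactly when $\mu\in\mathcal M^{(1)}$. By (3.1),

$$A_\mu(y)\le\frac{\operatorname{Im}G(iy)}y=\pi^2\,\frac{c_1+A_\lambda(y)}{|F(iy)|^2}.$$

If $c_1>0$, then $|F(iy)|\ge c_1y$, and the right-hand side is $O(y^{-2})$. If $c_1=0$ and $c_0\ne0$, then $F(iy)\to c_0$, and it is $O(A_\lambda(y))$. In either case, (3.3) gives $\mu\in\mathcal M^{(1)}$.

Now let $c_0=c_1=0$. The moment condition is sufficient by Theorem 4.2. Conversely, suppose that (5.1) holds with $\mu\in\mathcal M^{(1)}$. Since $F(iy)\to0$, the function $G(iy)$ is unbounded as $y\to\infty$, so $\zeta_1>0$. Inverting (5.1) gives

$$F(iy)=\frac{i\pi^2}{\zeta_1y}-\frac{\pi^2\big(\zeta_0+C_\mu(iy)\big)}{\zeta_1^2y^2}+O(y^{-3}).$$

Taking imaginary parts and multiplying by $y$, we find

$$y^2A_\lambda(y)=\frac{\pi^2}{\zeta_1}-\frac{\pi^2}{\zeta_1^2}A_\mu(y)+O(y^{-2}).$$

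By (3.3), $\|\lambda\|=\pi^2/\zeta_1<\infty$. It follows that

$$A_{s^2\lambda}(y)=\|\lambda\|-y^2A_\lambda(y)=\frac{\pi^2}{\zeta_1^2}A_\mu(y)+O(y^{-2})$$

is integrable over $[1,\infty)$. Thus $s^2\lambda\in\mathcal M^{(1)}$, and so $\int|s|\,d\lambda<\infty$. $\square$

## 6. Perspectives and Future Directions

Countability of $Z'$ enters only in the last sentence of Step 2. Without it, the formulas (4.3) still give the density and all atoms of $\mu$, and any singular continuous part is carried by $Z'$. Our argument does not compute that part. The support theorem that we avoided becomes useful here, since it confines the singular part to the smaller set $\{x\mid F(x+i0)=0\}$ [5, Thm. 3.2(iv)].

It would also be interesting to find an equally short argument for matrix-valued kernels, a setting proposed in [2]. The required versions of the Herglotz and Fatou theorems are available in [5].
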